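# Mutual Linearity Extends to All Cumulants of Controlled Markov Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the rates of one edge of a Markov network are changed, the stationary means of its observables move along a straight line. We show that this mutual linearity is the first member of an infinite hierarchy. For any set of input transitions, driven by any protocol or feedback, the $n$th cumulant of an observable with invariant mean is an affine function of lower-order joint cumulants, with coefficients that do not depend on the control. We then prove that the hierarchy is complete. Together with the allowed range of the means and the positivity of the covariance matrix, it determines, up to boundary points, which cumulants a controller can produce. One consequence is a tight limit on the joint suppression of noise. If a single constant rate is varied, any $2n$ cumulants of order at most $n$ are affinely related, and this number is optimal.

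---

*Introduction.*—Relating the response of a system to measurable quantities is a recurring goal of statistical physics. Near equilibrium, the fluctuation-dissipation theorem does so [1]. Far from equilibrium, exact response identities and bounds are known for Markov jump processes [2,3], which describe enzymes, molecular motors, and nanoscale conductors.

Some of these identities survive perturbations of any size. Harunari et al. [4] found that stationary currents are affine functions of each other when one edge is perturbed, a result later connected to first-passage times [5] and extended to several edges [6]. Bebon and Speck [7] established this mutual linearity for probabilities, and hence for state and counting observables, and determined the accessible range of their means. It has since been carried over to Laplace-transformed dynamics and hitting times [8,9], diffusions [10], reaction networks [11], and cycle fluxes [12], and traced to classical perturbation theory [13]. Most recently, Blom and Thiele [14] treated perturbations along $r$ fixed directions and time-dependent driving.

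These works constrain probabilities and mean values, or their Laplace transforms. They leave open whether the fluctuations of time-integrated observables are constrained as well, and whether further constraints exist. Both questions matter for feedback, which can freeze the fluctuations of a counted current [15] but faces limits in molecular systems [16]. The closest precursor we know of is due to Mandl [17], who showed for Markov decision chains that, among mean-optimal policies, the asymptotic variance is itself an average reward.

In this letter, we answer both questions. We prove affine relations between cumulants of every order that hold under arbitrary control of an arbitrary set of transitions. Their first order is the main result of Ref. [7]. We prove a converse that identifies all attainable cumulants, and we derive the additional relations obeyed when the rates are constant.

*Setup and Results.*—We consider a finite, strongly connected network with states $x$ and directed transitions $e$ that lead from $e^-$ to $e^+$. Unidirectional transitions and parallel channels are allowed. The state at time $t$ is $X(t)$, and $N_e(t)$ counts the jumps along $e$.

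An arbitrary set $I$ of transitions serves as input, while all others have fixed rates $k_e>0$. A *controller* sets the input rates $k_e(t)$ between zero and some finite maximum. It may use the time, the entire past trajectory, and random variables of its own. Formally, $k_e(t)$ is predictable, and $N_e$ has intensity $k_e(t)\delta_{X(t^-),e^-}$ in a filtration that includes these variables.

We follow $D$ observables with fixed weights $\mathbf c(x),\mathbf d_e\in\mathbb R^D$,

$$
\mathbf O(t)=\int_0^t \mathbf c(X(t'))\,dt'+\sum_e \mathbf d_eN_e(t). \tag{1}
$$

Their long-time statistics are encoded in

$$
\theta(\boldsymbol\lambda)=\lim_{t\to\infty}\frac1t\ln\big\langle e^{\boldsymbol\lambda\cdot\mathbf O(t)}\big\rangle . \tag{2}
$$

We call a controller *regular* if this limit exists and is smooth near $\boldsymbol\lambda=0$. The $m$th derivative at the origin is the symmetric tensor $\kappa_m$ of scaled cumulants, so $\kappa_1$ is the mean and $\kappa_2$ the covariance matrix. Individual joint cumulants are written $\langle\!\langle\cdots\rangle\!\rangle$.

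Fix any constant, positive input rates as a reference, and mark reference quantities by a bar. The tilted generator acts on state functions as

$$
[\bar{\mathbf L}_{\boldsymbol\lambda}\ell](x)=\boldsymbol\lambda\cdot\mathbf c(x)\,\ell(x)+\sum_{e:\,e^-=x}\bar k_e\big[e^{\boldsymbol\lambda\cdot\mathbf d_e}\ell(e^+)-\ell(x)\big]. \tag{3}
$$

Its Perron eigenvalue is $\bar\theta(\boldsymbol\lambda)$. The corresponding eigenvector $\ell_{\boldsymbol\lambda}$, normalized to one at a fixed state, is positive and analytic in $\boldsymbol\lambda$. Define

$$
\Delta_e(\boldsymbol\lambda)=e^{\boldsymbol\lambda\cdot\mathbf d_e}\ell_{\boldsymbol\lambda}(e^+)-\ell_{\boldsymbol\lambda}(e^-),\qquad
\mathcal H=\{\boldsymbol\lambda:\Delta_e(\boldsymbol\lambda)=0\ \text{for all } e\in I\}. \tag{4}
$$

On $\mathcal H$, the input rates drop out of the eigenvalue equation. As we prove in *Appendix A*, every controller, initial condition, and time then satisfy

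$$
\Big|\ln\big\langle e^{\boldsymbol\lambda\cdot\mathbf O(t)}\big\rangle-t\,\bar\theta(\boldsymbol\lambda)\Big|\le\ln\frac{\max_x\ell_{\boldsymbol\lambda}(x)}{\min_x\ell_{\boldsymbol\lambda}(x)},\qquad\boldsymbol\lambda\in\mathcal H. \tag{5}
$$

In particular, $\theta=\bar\theta$ on $\mathcal H$.

To convert Eq. (5) into relations between cumulants, we need the shape of $\mathcal H$ near the origin. Let $\mathbf h_e=\nabla\Delta_e(0)$, and let $V$ be the span of the $\mathbf h_e$ with $e\in I$. It is the space of directions in which the input can move the mean (*Appendix B*). We make two nondegeneracy assumptions:

1. There is a subset $I_0\subseteq I$ of $r$ transitions with linearly independent $\mathbf h_e$, such that $\Delta_e=0$ on $I_0$ implies $\Delta_e=0$ on $I$.
2. The reference covariance $\bar\kappa_2$ is positive definite. This is needed only for the converse.

Both can always be arranged by adding and removing observables (*Appendix A*). For one input edge with antisymmetric or vanishing increments, assumption 1 holds with $r=1$ as soon as one mean responds to the input, which Ref. [7] also requires.

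By the implicit function theorem, $\mathcal H$ is locally a manifold with tangent space $V^\perp$, and $\dim V=r$. We parametrize it analytically as $\boldsymbol\Lambda(\mathbf u)=\sum_{m\ge1}\boldsymbol\Lambda_m(\mathbf u)$, where $\mathbf u\in V^\perp$, $\boldsymbol\Lambda_m$ is homogeneous of degree $m$, and $\boldsymbol\Lambda_1=\mathbf u$. Let $\Gamma_n$ be the degree-$n$ term of $\bar\theta(\boldsymbol\Lambda(\mathbf u))$. Expanding $\theta(\boldsymbol\Lambda)=\bar\theta(\boldsymbol\Lambda)$ gives our first main result. For every regular controller, every $n\ge1$, and every $\mathbf u\in V^\perp$,

$$
\frac{\kappa_n[\mathbf u,\dots,\mathbf u]}{n!}=\Gamma_n(\mathbf u)-\sum_{m=1}^{n-1}\frac1{m!}\sum_{n_1+\dots+n_m=n}\kappa_m\big[\boldsymbol\Lambda_{n_1},\dots,\boldsymbol\Lambda_{n_m}\big]. \tag{6}
$$

Neither $\Gamma_n$ nor the $\boldsymbol\Lambda_m$ depend on the controller. Equation (6) therefore contains $\binom{D-r+n-1}{n}$ independent affine relations at order $n$.

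For one input edge and two observables $A$ and $B$, of which $B$ responds, $\mathcal H$ is a curve $(\lambda_A,\lambda_B)=(s,-\chi(s))$. Write $\chi(s)=\sum_m\chi_ms^m/m!$ and $\bar\theta(s,-\chi(s))=\sum_m\gamma_ms^m/m!$. With $\mu_B=\langle\!\langle B\rangle\!\rangle$ and the residual $Y=A-\chi_1B$, the hierarchy begins

$$
\begin{aligned}
\langle\!\langle A\rangle\!\rangle&=\gamma_1+\chi_1\mu_B,\\
\langle\!\langle Y^2\rangle\!\rangle&=\gamma_2+\chi_2\mu_B,\\
\langle\!\langle Y^3\rangle\!\rangle&=\gamma_3+\chi_3\mu_B+3\chi_2\langle\!\langle YB\rangle\!\rangle .
\end{aligned} \tag{7}
$$

For constant rates, the first line is the mutual linearity of Ref. [7]. The second line says that the scatter about this straight line has a variance that is again linear in $\mu_B$, even under feedback.

*Cumulant bounds.*—Next we ask whether a controller faces any other restriction. The means lie in the polyhedron

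$$
\mathcal P=\Big\{\sum_xp_x\mathbf c(x)+\sum_ef_e\mathbf d_e\Big\}. \tag{8}
$$

Here $p$ runs over probability vectors, and $f\ge0$ runs over flows that are conserved at every state and obey $f_e=k_ep_{e^-}$ for $e\notin I$. This is the state-action construction of Markov decision theory [18]. For one input edge and the observables of Ref. [7], $\mathcal P$ is the segment between the spanning-tree bounds found there.

Our second main result determines the attainable cumulants at every order $n\ge2$. *The cumulants of any regular controller satisfy*

$$
\text{Eq. (6) at orders }1,\dots,n,\qquad\kappa_1\in\mathcal P,\qquad\kappa_2\succeq0 . \tag{9}
$$

*Conversely, every list of symmetric tensors $(\kappa_1,\dots,\kappa_n)$ that satisfies Eq. (9) is a limit of cumulants of regular controllers. If $\kappa_1$ lies in the relative interior of $\mathcal P$ and $\kappa_2\succ0$, some regular controller realizes the list exactly.*

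The proof is given in *Appendices B* and *C*. The controllers it constructs have a finite memory time and keep their rates away from zero and infinity.

The attainable set thus has dimension $\binom{D+n}{n}-\binom{D-r+n}{n}$. Any identity or nonstrict inequality between continuous functions of finitely many cumulants, if valid for all controllers, follows from Eq. (9). In particular, the higher joint cumulants that Eq. (6) does not fix can be given any real values.

Already at second order this yields a sharp trade-off. In the setting of Eq. (7), let $\sigma_A^2$ and $\sigma_B^2$ be the scaled variances. Positivity of $\kappa_2$ gives

$$
\big|\sigma_A-|\chi_1|\sigma_B\big|\;\le\;\sqrt{\gamma_2+\chi_2\mu_B}\;\le\;\sigma_A+|\chi_1|\sigma_B . \tag{10}
$$

Let $\chi_1\ne0$ and let $\mu_B$ be inside its range. Then every pair $(\sigma_A,\sigma_B)$ that obeys Eq. (10) strictly is attained, because it defines a positive definite $\kappa_2$ consistent with Eq. (7). Feedback on one edge can make either observable as quiet as desired, but not both.

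*Constant rates.*—Additional relations appear when the input rates are held constant during each experiment, as in Refs. [4,7]. Let one rate be varied, and let $B$ be any observable whose mean responds. Our third main result is that every joint cumulant of order $n$, of any observables of the form (1), is a polynomial

$$
\langle\!\langle O_1\cdots O_n\rangle\!\rangle=\sum_{m=0}^{2n-1}a_m\,\mu_B^{\,m}, \tag{11}
$$

with coefficients independent of the varied rate. Variances, for example, are cubic in the mean.

Consequently, *any $2n$ cumulants of order at most $n$ satisfy an affine relation*, whatever the size of the network. For $n=1$ this is again mutual linearity. The number $2n$ cannot be lowered for any $n$. If both rates of an edge with antisymmetric or vanishing increments are varied, the statement holds with $2n$ replaced by $n(3n+1)/2$. *Appendix D* contains the proofs. Related dependences on the substrate concentration are known for the turnover times of enzymes [19,20].

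*Enzyme under feedback.*—As an illustration, consider an enzyme that is free (state 1), bound to substrate (2), or bound to product (3). Binding and unbinding, $1\leftrightarrow2$, form the input edge and may be regulated in any way, for instance by the product already made. The steps $2\to3$ and $3\to1$ have fixed rates $k_2$ and $k_3$. Let $A$ be the time spent free and $B$ the number of products released.

On $\mathcal H$ we may set $\ell(1)=\ell(2)=1$. The eigenvalue equation at the three states then reads

$$
\bar\theta=s,\qquad k_2[\ell(3)-1]=s,\qquad k_3[e^{\lambda_B}-\ell(3)]=s\,\ell(3).
$$

Every controller therefore obeys

$$
\theta\big(s,\ \ln[(1+s/k_2)(1+s/k_3)]\big)=s,\qquad s>-\min(k_2,k_3). \tag{12}
$$

With $t_m=k_2^{-m}+k_3^{-m}$ and $Y=A+t_1B$, Eq. (7) becomes

$$
\langle\!\langle A\rangle\!\rangle=1-t_1\mu_B,\qquad
\langle\!\langle Y^2\rangle\!\rangle=t_2\mu_B,\qquad
\langle\!\langle Y^3\rangle\!\rangle=3t_2\langle\!\langle YB\rangle\!\rangle-2t_3\mu_B .
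$$

For a constant binding rate and no unbinding, renewal theory gives $\sigma_B^2=\mu_B[(1-t_1\mu_B)^2+t_2\mu_B^2]$, which is the cubic law (11). Feedback can instead reach any $\sigma_B>0$ at any turnover $0<\mu_B<1/t_1$. As $\sigma_B\to0$, however, Eq. (10) forces $\sigma_A^2\to t_2\mu_B$. The randomness of the catalytic steps reappears in the idle time.

*Discussion.*—We have shown that mutual linearity continues to all orders of fluctuations, and that the resulting hierarchy exhausts the identities that survive arbitrary control.

The relations can be tested without a model. Each order of Eq. (7) introduces only two new coefficients, $\gamma_n$ and $\chi_n$. Cumulants measured at two constant inputs with different $\mu_B$ therefore calibrate the hierarchy order by order, and the calibration then applies to every protocol and feedback scheme. A violation shows that the controller acts on more than the presumed edge. Data that obey Eq. (7) but violate Eq. (11) cannot come from a single constant rate.

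For state observables, the proof of Eq. (5) uses only that the change of the generator annihilates $\ell_{\boldsymbol\lambda}$. It therefore also covers the correlated perturbations of Ref. [14] along fixed directions $\mathbf w_\alpha$, with $\mathcal H$ defined by $\mathbf w_\alpha\cdot\ell_{\boldsymbol\lambda}=0$.

Our converse places no common bound on the rates, the memory time, or the dissipation of the controllers. How such bounds shrink the set (9) remains open. So does the optimality of the count $n(3n+1)/2$.

## End Matter

*Appendix A: Proof of the invariance.*—We use the standard exponential martingale [21], whose eigenvalue equation also underlies risk-sensitive control [22]. Let

$$
Z(t)=\ell_{\boldsymbol\lambda}(X(t))\,e^{\boldsymbol\lambda\cdot\mathbf O(t)-\bar\theta t}.
$$

A jump along $e$ changes $Z$ by $e^{\boldsymbol\lambda\cdot\mathbf O(t^-)-\bar\theta t}\Delta_e$. Between jumps, $\dot Z=(\boldsymbol\lambda\cdot\mathbf c-\bar\theta)Z$. The eigenvalue equation for the operator (3) thus gives, for every trajectory,

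$$
dZ=e^{\boldsymbol\lambda\cdot\mathbf O(t^-)-\bar\theta t}\sum_e\Delta_e(\boldsymbol\lambda)\big[dN_e-\bar k_e\delta_{X(t^-),e^-}\,dt\big]. \tag{A1}
$$

For $\boldsymbol\lambda\in\mathcal H$, the input transitions are absent from this sum. For all other transitions, $\bar k_e$ is the actual rate and the bracket is a martingale increment. The rates are bounded, so the number of jumps is dominated by a Poisson variable and $Z$ is a true martingale. Hence

$$
\big\langle\ell_{\boldsymbol\lambda}(X(t))\,e^{\boldsymbol\lambda\cdot\mathbf O(t)}\big\rangle=e^{\bar\theta t}\big\langle\ell_{\boldsymbol\lambda}(X(0))\big\rangle . \tag{A2}
$$

Bounding $\ell_{\boldsymbol\lambda}$ by its extreme values proves Eq. (5).

Now expand $\ell_{\boldsymbol\lambda}=1+\boldsymbol\lambda\cdot\mathbf g+O(\lambda^2)$. To first order, Eq. (4) and the eigenvalue equation give

$$
\mathbf h_e=\mathbf d_e+\mathbf g(e^+)-\mathbf g(e^-),\qquad
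\mathbf c(x)+\sum_{e:\,e^-=x}\bar k_e\mathbf h_e=\bar\kappa_1 . \tag{A3}
$$

These equations determine $\mathbf g$ up to a constant. Along every trajectory they imply

$$
\mathbf O(t)-\bar\kappa_1t+\mathbf g(X(t))-\mathbf g(X(0))=\sum_e\mathbf h_e\tilde N_e(t), \tag{A4}
$$

where $\tilde N_e(t)=N_e(t)-\bar k_e\int_0^t\delta_{X(t'),e^-}dt'$. At the reference rates the $\tilde N_e$ are orthogonal martingales, so $\bar\kappa_2=\sum_e\bar k_e\bar p_{e^-}\mathbf h_e\mathbf h_e^\top$.

To arrange assumption 1, append the $\tilde N_e$ with $e\in I$ to the observables. For these, Eq. (A3) holds with $\mathbf g=0$. The vectors $\mathbf h_e$ with $e\in I$ then contain an identity block, and we can take $I_0=I$.

If assumption 2 fails, some $\boldsymbol\lambda\neq0$ is orthogonal to all $\mathbf h_e$. By Eq. (A4), $\boldsymbol\lambda\cdot\mathbf O(t)$ is then a fixed multiple of $t$ plus a bounded term, for every controller. Deleting an observable that enters this combination loses no information and preserves assumption 1.

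For one edge with $\mathbf d_{-e}=-\mathbf d_e$, we have $\Delta_{-e}=-e^{-\boldsymbol\lambda\cdot\mathbf d_e}\Delta_e$. One condition then suffices, and $\chi_1=h_e^A/h_e^B$.

*Appendix B: Range of the means.*—Insert Eq. (A3) into Eq. (8) and use flow conservation. The point of $\mathcal P$ associated with $(p,f)$ equals

$$
\bar\kappa_1+\sum_{e\in I}(f_e-\bar k_ep_{e^-})\,\mathbf h_e . \tag{B1}
$$

Thus $\mathcal P\subseteq\bar\kappa_1+V$. For constant rates, $f_e=k_ep_{e^-}$, so $\partial\kappa_1/\partial k_e=\bar p_{e^-}\mathbf h_e$ at the reference. These derivatives span $V$. Hence $V$ is the direction space of $\mathcal P$ and does not depend on the choice of reference. We draw two consequences.

(a) Near any constant positive rates with mean $\boldsymbol\mu$, the implicit function theorem provides constant rates $k(\mathbf v)$ with mean $\boldsymbol\mu+\mathbf v$, depending smoothly on small $\mathbf v\in V$.

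(b) Mixing any admissible $(p,f)$ with a positive fraction of $(\bar p,\bar f)$ makes all entries positive. The mixture is then the stationary state for the constant rates $k_e=f_e/p_{e^-}$.

Finally, consider a regular controller. As a limit of convex functions, $\theta$ is convex, which gives $\kappa_2\succeq0$. Convexity and differentiability also give $\kappa_1=\lim\langle\mathbf O(t)\rangle/t$. The time-averaged probabilities $p$ and the flows $f_e=\langle N_e(t)\rangle/t$ are bounded and obey $f_e=k_ep_{e^-}$ for $e\notin I$. They violate conservation at each state by at most $1/t$. Their limit points are therefore admissible in Eq. (8), so $\kappa_1\in\mathcal P$. Together with Eq. (6), this proves that Eq. (9) is necessary.

*Appendix C: Proof of the converse.*—A *block controller* repeats one rule on consecutive intervals of length $T$. The rule uses only the elapsed time, the trajectory within the current block, and fresh random numbers. It keeps the rates in a compact subset of $(0,\infty)$.

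The matrix $M_{xy}(\boldsymbol\lambda)=\langle e^{\boldsymbol\lambda\cdot\mathbf O(T)}\delta_{X(T),y}\rangle_{X(0)=x}$ is entire in $\boldsymbol\lambda$ and positive for real $\boldsymbol\lambda$. Its Perron root $\rho$ gives $\theta=T^{-1}\ln\rho$. In a complex neighborhood of the origin, $\rho$ is analytic and the powers of $\mathbf M/\rho$ converge uniformly to a rank-one projector [23]. Block controllers are thus regular.

We identify $(\kappa_1,\dots,\kappa_n)$ with the degree-$n$ Taylor polynomial of $\theta$. Let $\mathcal K_n$ be the closed convex set defined by Eq. (9), and let $\mathcal A_n\subseteq\mathcal K_n$ be the closure of the set produced by block controllers. We use two standard facts.

- A matrix close to a stochastic matrix with identical rows has one simple eigenvalue near one, which is analytic in the entries. Its other eigenvalues are near zero.
- Uniform convergence of analytic functions in a complex neighborhood implies convergence of their Taylor coefficients.

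*Step 1: Time sharing.* Take finitely many block controllers with generating functions $\theta_i$, and weights $\alpha_i\ge0$ that sum to one. Form a new block of length $T$ by running controller $i$ for the time $\alpha_iT$, one after the other.

The matrix of the new block is a product with one factor per controller. Multiply the $i$th factor by $e^{-\alpha_iT\theta_i}$. It becomes a power of $\mathbf M_i/\rho_i$ times the contribution of one incomplete block. It is therefore bounded on a fixed complex neighborhood of the origin, uniformly in $T$ and $\alpha$.

At $\boldsymbol\lambda=0$ all factors are stochastic. The factor with the largest weight has asymptotically identical rows as $T\to\infty$, and so does the product. By Cauchy's estimate, the leading eigenvalue of the rescaled product stays within $1/2$ of one on a smaller fixed neighborhood. On that neighborhood,

$$
\theta=\sum_i\alpha_i\theta_i+O(1/T) \tag{C1}
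$$

uniformly in $\alpha$. Thus $\mathcal A_n$ is convex. At fixed $T$, the matrices and hence the cumulants depend continuously on $\alpha$.

*Step 2: Steering on the scale of typical fluctuations.* Take constant positive rates with mean $\boldsymbol\mu$ and covariance $\Sigma_0$. Let $\boldsymbol\xi$ be a centered Gaussian vector with covariance $\Sigma_0$, and let $\boldsymbol\omega$ be an independent random vector. Let $\boldsymbol\phi(\boldsymbol\xi,\boldsymbol\omega)$ be bounded and continuous, with values in $V$. We construct block controllers such that, as $T\to\infty$,

$$
\kappa_1\to\boldsymbol\mu,\qquad T^{1-m/2}\kappa_m\to m\text{th cumulant of }\boldsymbol\xi+\boldsymbol\phi\quad(m\ge2). \tag{C2}
$$

Hold the given rates for a time $T$ and record $\boldsymbol\xi_T=[\mathbf O(T)-\boldsymbol\mu T]/\sqrt T$. Then hold the rates $k(\mathbf v)$ of (a) for a time $K\sqrt T$, with $\mathbf v=\boldsymbol\phi(\boldsymbol\xi_T,\boldsymbol\omega)/K$. The constant $K$ is chosen so large that $\mathbf v$ stays in a closed ball on which $k(\mathbf v)$ is defined. The block length is $T'=T+K\sqrt T$.

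For constant rates in a compact positive set and small complex $\boldsymbol\lambda$, perturbation theory [23] gives, uniformly,

$$
e^{t\mathbf L_{\boldsymbol\lambda}}=e^{t\theta(\boldsymbol\lambda)}\boldsymbol\Pi(\boldsymbol\lambda)+O(e^{-\delta t}),\qquad\delta>0.
$$

Here $\boldsymbol\Pi$ is analytic and every row of $\boldsymbol\Pi(0)$ is the stationary distribution. Set $\boldsymbol\lambda=\mathbf z/\sqrt T$.

In the first stage, $\langle e^{\mathbf z\cdot\boldsymbol\xi_T}\rangle\to e^{\mathbf z^\top\Sigma_0\mathbf z/2}$ for all complex $\mathbf z$ and all initial states. Hence $\boldsymbol\xi_T$ converges in distribution to $\boldsymbol\xi$, and $e^{\mathbf z\cdot\boldsymbol\xi_T}$ is uniformly integrable.

In the second stage, the tilted propagator into state $y$, multiplied by $e^{-K\mathbf z\cdot\boldsymbol\mu}$, tends to $e^{K\mathbf z\cdot\mathbf v}p_y(\mathbf v)$. Here $p(\mathbf v)$ is the stationary distribution for $k(\mathbf v)$, and the convergence is uniform in $\mathbf v$ and in the starting state. Combining the two stages,

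$$
e^{-T'\mathbf z\cdot\boldsymbol\mu/\sqrt T}M_{xy}(\mathbf z/\sqrt T)\to\big\langle e^{\mathbf z\cdot(\boldsymbol\xi+\boldsymbol\phi)}\,p_y(\boldsymbol\phi/K)\big\rangle . \tag{C3}
$$

The left side is analytic and locally bounded in $\mathbf z$, uniformly in $T$, so the convergence is locally uniform. The limit has identical rows, and its only nonzero eigenvalue is its trace. Near $\mathbf z=0$ we thus have, uniformly,

$$
T'\big[\theta(\mathbf z/\sqrt T)-\mathbf z\cdot\boldsymbol\mu/\sqrt T\big]\to\ln\big\langle e^{\mathbf z\cdot(\boldsymbol\xi+\boldsymbol\phi)}\big\rangle .
$$

Comparing Taylor coefficients proves Eq. (C2).

*Step 3: Second order.* Let $(\boldsymbol\mu,\Sigma)\in\mathcal K_2$. We may mix this point with an arbitrarily small fraction of the reference point. By (b), we can therefore assume that constant positive rates produce the mean $\boldsymbol\mu$. Let $\Sigma_0$ be their covariance, and let $P$ be the orthogonal projection onto $V^\perp$. Equation (6) at second order gives $P\Sigma P=P\Sigma_0P$.

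A centered Gaussian $\boldsymbol\zeta$ with covariance $\Sigma$ thus has a projection $P\boldsymbol\zeta$ distributed as $P\boldsymbol\xi$. Draw $\boldsymbol\zeta$ from its conditional law given $P\boldsymbol\zeta=P\boldsymbol\xi$. Then $\boldsymbol\zeta-\boldsymbol\xi$ lies in $V$ and is linear in $\boldsymbol\xi$ and an independent Gaussian vector $\boldsymbol\omega$.

Let $\boldsymbol\phi$ be this difference multiplied by a continuous cutoff. As the cutoff is removed, the covariance of $\boldsymbol\xi+\boldsymbol\phi$ tends to $\Sigma$ by dominated convergence. Equation (C2) now gives $\mathcal A_2=\mathcal K_2$.

*Step 4: Free directions at order $n\ge3$.* Let $q$ be a homogeneous polynomial of degree $n$ that vanishes on $V^\perp$. We show that

$$
a\in\mathcal A_n\quad\Longrightarrow\quad a+q\in\mathcal A_n . \tag{C4}
$$

In orthonormal coordinates adapted to $V$, every monomial of $q$ contains a coordinate along $V$. Hence $q(\mathbf z)=\mathbf z\cdot\mathbf Q(\mathbf z)$ for a $V$-valued polynomial $\mathbf Q$.

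Use the reference rates, for which $\Sigma_0=\bar\kappa_2$ is invertible. Gaussian averaging preserves the leading terms of a polynomial and is therefore a bijection on polynomials. There is thus a $V$-valued polynomial $\boldsymbol\psi$ with $\langle\boldsymbol\psi(\boldsymbol\xi+\Sigma_0\mathbf z)\rangle=\mathbf Q(\mathbf z)$. For a cut-off version $\boldsymbol\phi$ of $\boldsymbol\psi$,

$$
\partial_\epsilon\ln\big\langle e^{\mathbf z\cdot(\boldsymbol\xi+\epsilon\boldsymbol\phi)}\big\rangle\Big|_{\epsilon=0}
=\frac{\langle\mathbf z\cdot\boldsymbol\phi(\boldsymbol\xi)\,e^{\mathbf z\cdot\boldsymbol\xi}\rangle}{\langle e^{\mathbf z\cdot\boldsymbol\xi}\rangle}
=\mathbf z\cdot\langle\boldsymbol\phi(\boldsymbol\xi+\Sigma_0\mathbf z)\rangle . \tag{C5}
$$

As the cutoff is removed, the Taylor coefficients of this expression tend to those of $q$ by dominated convergence. The $n$th cumulant of $\boldsymbol\xi$ itself vanishes. For a wide cutoff and small $\epsilon>0$, the degree-$n$ term of $\epsilon^{-1}\ln\langle e^{\mathbf z\cdot(\boldsymbol\xi+\epsilon\boldsymbol\phi)}\rangle$ is therefore arbitrarily close to $q$.

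Apply Step 2 to $\epsilon\boldsymbol\phi$, and multiply the resulting Taylor polynomial by $\epsilon^{-1}T^{1-n/2}$. As $T\to\infty$, this factor tends to zero, and by Eq. (C2) all terms of degree below $n$ disappear. We obtain $a_\nu\in\mathcal A_n$ and $s_\nu\to0^+$ with $s_\nu a_\nu\to q$. By convexity, $(1-s_\nu)a+s_\nu a_\nu\in\mathcal A_n$, and the limit proves Eq. (C4).

*Step 5: Induction.* Assume $\mathcal A_{n-1}=\mathcal K_{n-1}$ and let $b\in\mathcal K_n$. There are block controllers whose Taylor polynomials $a_\nu$ converge to $b$ in all degrees below $n$. Let $\delta_\nu$ be the degree-$n$ term of $b-a_\nu$.

Both $a_\nu$ and $b$ obey Eq. (6), whose right side is continuous in the lower cumulants. Hence the polynomial $\delta_\nu(P\boldsymbol\lambda)$ tends to zero. The polynomial $q_\nu(\boldsymbol\lambda)=\delta_\nu(\boldsymbol\lambda)-\delta_\nu(P\boldsymbol\lambda)$ vanishes on $V^\perp$, so $a_\nu+q_\nu\in\mathcal A_n$ by Eq. (C4). Since $a_\nu+q_\nu\to b$, we conclude that $\mathcal A_n=\mathcal K_n$.

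*Step 6: Exact realization.* Let $b\in\mathcal K_n$ have its mean in the relative interior of $\mathcal P$ and a positive definite covariance. Then $b$ is interior to $\mathcal K_n$ within the affine space $\mathcal L_n$ defined by Eq. (6). By Step 5, some block controllers form the vertices of a full-dimensional simplex $S\subset\mathcal L_n$ that contains $b$ in its interior.

Time sharing between these controllers, with the barycentric coordinates of $a\in S$ as weights, defines a continuous map $\Psi:S\to\mathcal L_n$. By Eq. (C1), $\Psi(a)=a+O(1/T)$ uniformly. For large $T$, the map $a\mapsto b+a-\Psi(a)$ sends $S$ into itself. Brouwer's theorem gives a fixed point, at which $\Psi(a)=b$. This completes the proof.

*Appendix D: Constant rates.*—We extract the cumulants from the characteristic polynomial, following Koza [24]. A single varied rate enters only one row of $\mathbf L_{\boldsymbol\lambda}$. The two rates $k_\pm$ of an edge $i\leftrightarrow j$ with increments $\pm\mathbf d$ enter through the rank-one term

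$$
\big(k_+\mathbf e_i-k_-e^{-\boldsymbol\lambda\cdot\mathbf d}\mathbf e_j\big)\big(e^{\boldsymbol\lambda\cdot\mathbf d}\mathbf e_j-\mathbf e_i\big)^\top ,
$$

where $\mathbf e_i$ is a unit vector. In both cases $\det(s-\mathbf L_{\boldsymbol\lambda})$ is affine in the varied rates. So is its $s$-derivative $\mathcal Z$ at $s=0$, $\boldsymbol\lambda=0$, which is positive by the matrix-tree theorem.

All Taylor coefficients of $\det(s-\mathbf L_{\boldsymbol\lambda})/\mathcal Z$ thus belong to the space of affine functions of the rates divided by $\mathcal Z$. Since the determinant vanishes at $s=\theta(\boldsymbol\lambda)$,

$$
\theta=\kappa_1\cdot\boldsymbol\lambda+\sum_{a+|\mathbf b|\ge2}F_{a\mathbf b}\,\theta^a\boldsymbol\lambda^{\mathbf b}, \tag{D1}
$$

with multi-indices $\mathbf b$, and with $\kappa_1$ and all $F_{a\mathbf b}$ in that space. For one varied rate, the space has the basis $1,\mu_B$. For two, it has a basis $1,\mu_B,y$. In both cases $\kappa_1$ is affine in $\mu_B$ alone, because $V$ is one-dimensional.

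We claim that the degree-$n$ term $\theta^{(n)}$ is a polynomial in $(\mu_B,y)$ of total degree at most $2n-1$, and of degree at most $n-1$ in $y$. This holds for $n=1$. For $n\ge2$, Eq. (D1) writes $\theta^{(n)}$ as a sum of terms $F_{a\mathbf b}\boldsymbol\lambda^{\mathbf b}\theta^{(n_1)}\cdots\theta^{(n_a)}$, with $|\mathbf b|+\sum_in_i=n$ and all $n_i<n$. By induction, the two degrees of such a term are at most

$$
1+\sum_i(2n_i-1)=2n+1-a-2|\mathbf b|\le2n-1,\qquad
1+\sum_i(n_i-1)=n+1-a-|\mathbf b|\le n-1 .
$$

This proves the claim and Eq. (11). The allowed monomials, including the constant, number $2n$ for one rate and $\sum_{m=0}^{n-1}(2n-m)=n(3n+1)/2$ for two. That many cumulants, together with the constant function, must be linearly dependent.

To see that $2n$ is optimal, take two states with input rate $k$ for $1\to2$ and rate one for $2\to1$. Let $B$ be the time spent in state 2 and let $Y=N_{2\to1}-B$, so that $\mu_B=k/(1+k)$. Equation (D1) becomes

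$$
\theta=\mu_B\lambda_B+\mu_B(e^{\lambda_Y}-1-\lambda_Y)+(\mu_B-1)\,\theta\,(\theta-\lambda_B+\lambda_Y). \tag{D2}
$$

Write $\theta=\sum_{m\ge1}(\alpha_m+\beta_m\lambda_Y)\lambda_B^m+O(\lambda_Y^2)$. Then $\alpha_1=\mu_B$, $\beta_1=\mu_B(\mu_B-1)$, and for $m\ge2$,

$$
\alpha_m=(\mu_B-1)\Big[\sum_{l=1}^{m-1}\alpha_l\alpha_{m-l}-\alpha_{m-1}\Big],\qquad
\beta_m=(\mu_B-1)\Big[\alpha_m+2\sum_{l=1}^{m-1}\beta_l\alpha_{m-l}-\beta_{m-1}\Big].
$$

By induction, $\alpha_m$ and $\beta_m$ have degrees exactly $2m-1$ and $2m$, with positive leading coefficients. The cumulants $\langle\!\langle B^m\rangle\!\rangle$ for $1\le m\le n$ and $\langle\!\langle YB^m\rangle\!\rangle$ for $1\le m\le n-1$ therefore have the distinct degrees $1,\dots,2n-1$ in $\mu_B$. These $2n-1$ cumulants satisfy no affine relation.
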